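\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{note}{Note}[section]

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\Deg}{\operatorname{Deg}}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\newcommand{\sS}{\mathsf s}

\begin{document}

\begin{center}
{\bf \Large The Critical Locus of Hyperbolic H\'enon Maps\\[3pt]
with Disconnected Julia Set.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that the truncated sphere model describes the normalization of
the critical locus of every hyperbolic H\'enon map with disconnected
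Julia set, in any degree and for any Jacobian. In the main component of
the quadratic horseshoe locus, the critical locus is smooth outside a
countable union of curves of parameters. This exceptional set is not
empty: we construct horseshoes whose critical loci have double points.
\end{abstract}

\section{Introduction.}\label{intro}

A complex H\'enon map of degree $d\ge2$ is an automorphism of $\C^2$ of
the form
$$f(x,y)=(p(x)-ay,\ x),$$
where $p$ is a monic polynomial of degree $d$ and $a\neq0$. Let $U^+$ and
$U^-$ consist of the points that escape in forward and in backward time.
Put $J^\pm=\partial U^\pm$. The Julia set is $J=J^+\cap J^-$, and $f$ is
called hyperbolic if $J$ is a hyperbolic set.

The rates of escape $G^\pm$ are pluriharmonic on $U^\pm$, and the forms
$\partial G^\pm$ define nonsingular holomorphic foliations $\cF^\pm$
there \cite{HOV1}. Their tangencies, studied by Bedford and Smillie
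\cite{BS5}, are a substitute for the escaping critical points of a
polynomial.

\begin{definition}
The critical locus of $f$ is the curve
$$\cC=\{\partial G^+\wedge\partial G^-=0\}\subset U^+\cap U^-.$$
\end{definition}

Lyubich and Robertson \cite{LR} treated small perturbations of hyperbolic
polynomials with connected Julia set and simple critical points. There
$\cC$ is a disjoint union of punctured disks. For $p(x)=x^2+c$ with
disconnected Julia set and sufficiently small $a$, Firsova \cite{F}
proved that $\cC$ is smooth and is assembled from truncated spheres, as
Hubbard had conjectured. Firsova and Lyubich \cite{FL} studied the
quasiconformal variation of these surfaces. Firsova, Radu and Tanase
\cite{FRT} extended smoothness and the model to the region
$|c|>18.75\,(1+|a|)^2$. They expect the same in the region
$$\mathrm{HOV}=\{(a,c):\ a\ne0,\ |c|>2(1+|a|)^2\}.$$
All the maps in \cite{F,FL,FRT} are quadratic horseshoes, and the proofs
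rest on locating $\cC$ by explicit estimates.

We obtain the model for the normalization of $\cC$ from two assumptions
only: $f$ is hyperbolic and $J$ is disconnected. The map need not be a
horseshoe, and it may have attracting cycles. We then ask whether
smoothness also extends to the whole horseshoe component containing HOV.
It does for generic parameters, but not for all.

\section{The topological model. Main results.}\label{model}

We recall the model of \cite{F}, allowing several punctures. In a sphere
$S$ choose smooth closed disks $D_\alpha$ and $V_\alpha$, indexed by the
finite words $\alpha$ in $0,1$, the empty word included. We require that
$D_{\alpha0}$, $D_{\alpha1}$ and $V_\alpha$ be disjoint and lie in the
interior of $D_\alpha$, and that $\operatorname{diam}D_\alpha\to0$ as the
length $|\alpha|$ grows. The disks $D_\alpha$ shrink to a Cantor set
$\Sigma$. Outside $D_\emptyset$ choose a second such system $D'_\alpha$,
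$U_\alpha$, with Cantor set $\Omega$.

Remove from $S$ the sets $\Sigma$ and $\Omega$, the interiors of all
$V_\alpha$ and $U_\alpha$, and $k$ points outside
$D_\emptyset\cup D'_\emptyset$. The result is a {\it truncated sphere}
with $k$ punctures.

Take copies $S_n$, $n\in\Z$, of it. Glue $\partial V_\alpha\subset S_n$
to $\partial U_{\bar\alpha}\subset S_{n+|\alpha|+1}$ by an
orientation-reversing homeomorphism that does not depend on $n$. Here
$\bar\alpha$ is the word $\alpha$ read backwards. We call the resulting
surface $M_k$. The {\it shift} sends $S_n$ to $S_{n+1}$.

\begin{note}
The index $n+|\alpha|+1$ follows \cite{FL,FRT}. The word $\alpha$ is an
itinerary, read forwards from one end of a handle and backwards from the
other. Since we nest both systems of disks by prefixes, the reversal has
to appear in the gluing rule.
\end{note}

\begin{theorem}\label{A}
Let $f$ be a hyperbolic H\'enon map of degree $d\ge2$ with disconnected
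Julia set. There are $k\in\{1,\dots,d-1\}$ and a homeomorphism from the
normalization of $\cC$ onto $M_k$ that conjugates $f$ to the shift. If
the critical points of $p$ are simple, then $k=d-1$. In particular, $k=1$
for quadratic maps.
\end{theorem}

Now let $p(x)=x^2+c$. The {\it horseshoe locus} is the open set of
parameters $(a,c)$, $a\neq0$, for which the set of bounded orbits is
hyperbolic and conjugate to the full $2$-shift. It contains HOV
\cite[Ch.~7]{MNTU}. Let $\cH_0$ be its component containing HOV.

\begin{theorem}\label{B}
Outside a countable union of holomorphic curves in $\cH_0$, the critical
locus is smooth. For these parameters $\cC$ itself, with the action of
$f$, is homeomorphic to $M_1$ with the shift.
\end{theorem}

\begin{theorem}\label{C}
For all large $m$ there are parameters in $\cH_0$ of the form
$$a=i\,4^{-m},\qquad
c=-2+4^{-m}\Big(\frac{3\pi^2}{128}+\frac i8+o(1)\Big)$$
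for which $\cC$ has an ordinary double point.
\end{theorem}

\begin{note}
By Theorem \ref{C}, neither the normalization in Theorem \ref{A} nor the
exceptional set in Theorem \ref{B} can be omitted. By \cite{LR}, the
assumption that $J$ is disconnected cannot be omitted either. We do not
know whether Theorem \ref{A} holds without hyperbolicity, or whether
Theorem \ref{B} holds in other hyperbolic components.
\end{note}

\section{Strategy.}

The function $H=G^+G^-$ is invariant under $f$. Put
$$X=U^+\cap U^-,\qquad X_\epsilon=\{0<H<\epsilon\},\qquad
\cC_\epsilon=\cC\cap X_\epsilon .$$
We do not try to find the truncated spheres inside $\cC$. We characterize
$M_k$ by its ends, and show that $\cC$ has the same ends.

Section \ref{infinity} shows that the ends where $H\to\infty$ are
punctures. The main task is to prove that $\cC_\epsilon$ is irreducible
for {\it every} $\epsilon$.

An orbit with small $H$ spends a long time near $J$. Around such an orbit
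$X$ is close to the product of a stable and an unstable leaf, and $\cC$
is close to a grid of lines through the critical points of $G^-$ and
$G^+$ on these leaves. In Section \ref{leafwise} we prove that some of
these critical points are simple. In Section \ref{charts} we show that
the lines of the grid are joined at every crossing. Section \ref{final}
completes the proof of Theorem \ref{A}.

In Section \ref{smooth} the same local picture shows that a persistent
singularity cannot escape to the Julia sets, which gives Theorem \ref{B}.
In Section \ref{singular} we find singular points on orbits that pass
three times near $x=0$.

\section{Green's functions and hyperbolicity.}\label{prelim}

We use the following facts from \cite{HOV1,BS1,FS}. The functions
$$G^\pm=\lim d^{-n}\log^+\|f^{\pm n}\|$$
are plurisubharmonic and locally H\"older, and
$G^\pm\circ f=d^{\pm1}G^\pm$. They vanish exactly on
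$K^\pm=\C^2\setminus U^\pm$, and $\max(G^+,G^-)$ is proper. As functions
of the point and the parameters together, they are continuous, and
pluriharmonic where positive.

Write an orbit as $f^n(z)=(x_n,x_{n-1})$. For large $R$, on
$V^+=\{|x|>\max(|y|,R)\}$ and $V^-=\{|y|>\max(|x|,R)\}$ respectively, we
have $G^\pm=\log|\phi_\pm|+\mathrm{const}$, where
\begin{equation}\label{bottcher}
\phi_+=x_0\prod_{n\ge1}\Big(\frac{x_n}{x_{n-1}^d}\Big)^{1/d^n},\qquad
\phi_-=x_{-1}\prod_{n\ge1}\Big(\frac{a\,x_{-n-1}}{x_{-n}^d}\Big)^{1/d^n}.
\end{equation}

The orbits of tangent vectors are the solutions of
\begin{equation}\label{lin}
\xi_{n+1}=p'(x_n)\xi_n-a\xi_{n-1}.
\end{equation}

\begin{lemma}[cf. \cite{BS5}]\label{decay}
A vector at $z\in U^\pm$ is tangent to $\cF^\pm$ if and only if
$\xi_n\to0$ as $n\to\pm\infty$. If (\ref{lin}) has a nonzero solution
tending to $0$ in both directions, then the orbit meets
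$$T=\{|p'(x)|\le1+|a|\}.$$
\end{lemma}

\begin{proof}
By (\ref{bottcher}), $\|\partial G^+(f^nz)\|=O(1/|x_n|)$. The field
$\Xi=(-G^+_y,G^+_x)$ spans $T\cF^+$ and satisfies
$Df\,\Xi=(a/d)\,\Xi\circ f$, so its images tend to $0$. Conversely, if
$Df^n\xi\to0$, then $\partial G^+(\xi)=d^{-n}\partial G^+(Df^n\xi)\to0$.
The case of $\cF^-$ is symmetric. For the last claim use (\ref{lin}) at
an index where $|\xi_n|$ is maximal.
\end{proof}

Subscripts such as $G^+_x$ always denote holomorphic derivatives. In
Sections \ref{leafwise}--\ref{final} the map $f$ is hyperbolic and $J$ is
disconnected. We use three known facts, together with their counterparts
for $f^{-1}$.

\begin{enumerate}
\item[(H1)] (\cite{BS1}; see also \cite[\S2]{DL}.) The set $J$ has local
product structure, and saddle points are dense in it. Apart from finitely
many sinks, $J^-$ is laminated by the unstable manifolds of points of
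$J$. These leaves are biholomorphic to $\C$. The unstable manifold of any
saddle is dense in $J^-$.

\item[(H2)] (\cite{BS1,BLS}.) The measure of maximal entropy is ergodic
and has support $J$. It is locally the product of the measures
$\Delta G^+$ on unstable leaves and $\Delta G^-$ on stable leaves, and
these are invariant under holonomy. Hence on every unstable leaf,
$\Delta G^+$-almost every point has a forward orbit dense in $J$.

\item[(H3)] (\cite[Theorems 0.1 and 5.1]{BS6}.) For a saddle $q$, no
component of $W^u(q)\cap U^+$ is simply connected.
\end{enumerate}

\section{Critical locus near infinity.}\label{infinity}

This section does not use hyperbolicity. Similar computations appear in
\cite{LR,F}. Fix $R'$ with $T\subset\{|x|<R'\}$, and put $t=1/y$.

\begin{lemma}\label{inf}
For large $M$, the curve $\cC$ is given in $\{|x|<R',\ |y|>M\}$ by an
equation
$$p'(x)+t\,h(x,t)=0,$$
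where $h$ is holomorphic up to $t=0$. This holds locally uniformly in the
parameters.
\end{lemma}

\begin{proof}
By (\ref{bottcher}) there are constants $b_0,b_1,b_2$ such that
\begin{align*}
\log\phi_-&=-\log t+b_1t+O(t^2),\\
\log\phi_+\circ f&=-\log t+b_0+\big(b_2-p(x)/a\big)t+O(t^2),
\end{align*}
with holomorphic remainders. The wedge product of the two differentials
is $\big(p'(x)/a+O(t)\big)\,dx\wedge dt$.
\end{proof}

Increase $M$ so that this part of $\cC$ consists of $k$ disjoint
punctured disks, one for each branch of the curve at $t=0$. Then
$1\le k\le d-1$, and $k=d-1$ if the zeros of $p'$ are simple. At the
punctures $H\to\infty$.

Let $\widetilde\cC$ be the normalization of $\cC$. The map $f$ acts on it
freely and properly, because $G^+\circ f=d\cdot G^+$. For a point of one
of the punctured disks, $|x_n|>R'$ for all $n\ne0$. So these disks embed
disjointly in $\widetilde\cC/f$. Let $Y$ be the surface obtained from
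$\widetilde\cC/f$ by filling in the $k$ punctures, and set $H=\infty$ at
the new points. The covering $\widetilde\cC\to\widetilde\cC/f$ extends to
an unbranched $\Z$-covering of $Y$.

\begin{lemma}\label{compact}
For every $\epsilon>0$ the subset $\{H\ge\epsilon\}$ of $Y$ is compact.
\end{lemma}

\begin{proof}
By Lemma \ref{decay}, this closed subset is covered by $k$ closed disks
and by the points lying over the compact set
$\cC\cap T\cap\{|y|\le2M,\ H\ge\epsilon\}$.
\end{proof}

\section{Stable and unstable critical points.}\label{leafwise}

An {\it unstable critical point} is a zero in $U^+$ of the restriction of
$\partial G^+$ to an unstable leaf \cite{BS5}. Its {\it order} is the
order of this zero, and it is {\it simple} if the order is one.
{\it Stable critical points} are defined in the same way with $G^-$. Each
statement of this section has a counterpart for $f^{-1}$.

Boundedness in a leaf refers to its identification with $\C$. By the
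maximum principle, every component of $W^u(z)\cap U^+$ is unbounded. Its
boundary in the leaf is nonempty and lies in $J$. In particular $G^+$ is
not constant on it, so all orders are finite.

\begin{lemma}\label{saddle}
There is a saddle $q$ such that $W^u(q)\cap U^+$ is connected, contains a
Jordan curve surrounding $q$, and contains a critical point. The set
$J^-\cap U^+$ is connected.
\end{lemma}

\begin{proof}
By (H3), some unstable leaf contains a Jordan curve in $U^+$ that
surrounds a point of $J$. Take a saddle $q$ close to that point and lift
the enclosed disk to $W^u(q)$. We get a Jordan curve in $W^u(q)\cap U^+$
surrounding $q$.

Let $n$ be the period of $q$. The images of this curve under $f^{jn}$
eventually surround every bounded set, and the minimum of $G^+$ on them
tends to infinity. Any two components of $W^u(q)\cap U^+$ are unbounded,
so they meet a common image and coincide. By (H1), $J^-\cap U^+$ is
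connected too.

Let $W_t$ be the component of $q$ in $W^u(q)\cap\{G^+<t\}$. It is
bounded, and $W_{t/d^n}=f^{-n}(W_t)$, so $W_t$ shrinks to $q$ as $t\to0$.
Suppose that there are no critical points. The gradient flow then shows
that $W_1\cap\{G^+<t\}$ is connected for all $t<1$, and so equals $W_t$.
Hence $q$ is an isolated zero of $G^+$ on the leaf. By removal of
singularities $G^+$ is harmonic near its minimum $q$, which is absurd.
\end{proof}

In the next proof, persistent degeneracy forces the stable directions to
extend holomorphically along an unstable manifold, and Rad\'o's theorem
forbids this. A related rigidity theorem, for holomorphic foliations near
the Julia set, is in \cite{CD}.

\begin{lemma}\label{simple}
There is a simple stable critical point.
\end{lemma}

\begin{proof}
Stable critical points exist by Lemma \ref{saddle} for $f^{-1}$. Suppose
that their least order is $m\ge2$. By Hurwitz's theorem, near a critical
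point of order $m$ every stable plaque has exactly one critical point,
again of order $m$.

Let $q$ be the saddle of Lemma \ref{saddle}, and replace $f$ by an
iterate that fixes it. Since $W^s(q)$ is dense in $J^+$, there are
critical points of order $m$ on $W^s_{loc}(q)$, as close to $q$ as we
like.

{\it Step 1: coordinates.} Choose coordinates $(u,v)$ at $q$, defined
near $\overline\D{}^2$, in which $f$ is close to linear and
$$f(u,v)=\big(\sigma u\,(1+O(uv)),\ \nu v\,(1+O(uv))\big),\qquad
|\sigma|<1<|\nu|.$$
This normal form is standard. After straightening the invariant manifolds
and linearizing $f$ on them, one has
$f=(\sigma u(1+v\alpha),\nu v(1+u\beta))$. One then multiplies $u$ by
$\prod_{i\ge1}(1+\nu^{-i}v\,\alpha(0,\nu^{-i}v))^{-1}$, and treats $v$
similarly.

For $u,v\in\D$ there is a unique orbit segment of length $n$ in $\D^2$
that goes from a point $(u,\Gamma_{n,v}(u))$ to a point $(Y_n(u,v),v)$.
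It depends holomorphically on $(u,v)$. Along it, the product of the two
coordinates is at most $\theta^n$ in modulus, for a fixed $\theta<1$.
Hence, uniformly on $\D^2$,
\begin{equation}\label{asym}
\Gamma_{n,v}(u)=\nu^{-n}v\,(1+o(1)),\qquad
Y_n(u,v)=\sigma^nu\,(1+o(1)).
\end{equation}
By Cauchy's estimate, $\nu^n\partial_v\Gamma_{n,v}\to1$ uniformly for
$|v|\le1/2$.

Fix a small $r_0$ and put $E=\{|t|<r_0:(0,t)\in J\}$. This set
accumulates at $0$. For $t\in E$ let $v=\gamma_t(u)$, $u\in\D$, be the
local stable manifold through $(0,t)$. By invariance,
$\gamma_{t/\nu^n}(u)=\Gamma_{n,v}(u)$, where
$$v=\gamma_t(Y_n(u,v))=t+\sigma^n\big(\gamma_t'(0)u+o(1)\big).$$
Therefore, uniformly in $u\in\D$,
\begin{equation}\label{two}
\nu^n\gamma_{t/\nu^n}\to t,\qquad
(\nu/\sigma)^n\big(\gamma_{t/\nu^n}-\Gamma_{n,t}\big)\to\gamma_t'(0)\,u .
\end{equation}

{\it Step 2: $\gamma_t'(0)$ extends holomorphically in $t$.} Let
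$(u_*,0)$ be a critical point of order $m$, and let $dv/du=\mu(u,v)$ be
the slope of $\cF^-$ near it. For a small $\gamma\in H^\infty(\D)$ put
$$P_\gamma(u)=\mu(u,\gamma(u))-\gamma'(u).$$
The derivative $P_\gamma^{(m-1)}$ has one simple zero near $u_*$. Let
$\cD(\gamma)$ be the value of $P_\gamma$ at this zero.

The functional $\cD$ is holomorphic and Lipschitz on a small ball of
$H^\infty(\D)$. It vanishes on $\gamma_t$ for all small $t\in E$. Since
$P_0'(u_*)=0$, its differential at $0$ is
$$\eta\mapsto\mu_v(u_*,0)\,\eta(u_*)-\eta'(u_*).$$
The first limit in (\ref{two}), with $t\ne0$, gives $\mu_v(u_*,0)=0$. The
second then gives
\begin{equation}\label{Nn}
N_n(t):=(\nu/\sigma)^n\,\cD(\Gamma_{n,t})\to\gamma_t'(0),\qquad t\in E .
\end{equation}

For large $n$ the function $N_n$ is holomorphic and bounded on $|t|<r_0$.
We claim that the bound is uniform in $n$. For $|t|<r_0/|\nu|$ we have
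$\Gamma_{n+1,\nu t}(u)=\Gamma_{n,v}(u)$, where
$v=\Gamma_{1,\nu t}(Y_n(u,v))=t+O(|\sigma|^n)$. Thus
$$|N_{n+1}(\nu t)|\le|\nu/\sigma|\,|N_n(t)|+C .$$
By Montel's theorem and the identity theorem, there are a finite set
$E'\subset E$ and a constant $C'$ such that every bounded holomorphic
function $g$ on $|t|<r_0$ satisfies
$$\sup_{|t|\le r_0/|\nu|}|g|\le
\tfrac12|\sigma/\nu|\sup_{|t|<r_0}|g|+C'\max_{E'}|g| .$$
Together with (\ref{Nn}) this gives
$\sup|N_{n+1}|\le\frac12\sup|N_n|+C''$, and the claim follows. A limit
$N$ of the $N_n$ is holomorphic, and $N(t)=\gamma_t'(0)$ on $E$.

{\it Step 3: a contradiction.} For small $t$ put
$$h(t)=G^+_u(0,t)+N(t)\,G^+_v(0,t)$$
if $(0,t)\in U^+$, and $h(t)=0$ otherwise. We show that $h$ is
continuous. Suppose that $(0,t)\in U^+$. Let $(0,t_0)$ be a nearest point
of $K^+$ on the axis $u=0$. Then $t_0\in E$. Put $\delta=|t-t_0|$.

By S\l odkowski's theorem \cite{S}, the disjoint graphs $\gamma_s$,
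$s\in E$, extend to a holomorphic motion of $\C$ over $\D$. For small $t$
the graph of $\gamma_t$ over $|u|<1/2$ is close to $W^s_{loc}(q)$. There
$J^+$ is the union of the graphs $\gamma_s$, $s\in E$. So this graph
misses $J^+$ and lies in $U^+$.

Apply Harnack's inequality to $G^+$ on this graph, to $G^+$ on the disk
of radius $\delta$ about $t$, and to $-\log|\gamma_t-\gamma_{t_0}|$. At
the point $(0,t)$ we obtain
\begin{gather*}
|G^+_u+\gamma_t'(0)G^+_v|\le CG^+,\qquad |G^+_v|\le CG^+/\delta,\\
|\gamma_t'(0)-\gamma'_{t_0}(0)|\le C\delta\log(1/\delta).
\end{gather*}
Also $|N(t)-\gamma_{t_0}'(0)|\le C\delta$. Hence
$|h(t)|\le C\,G^+(0,t)\log(1/\delta)$. This tends to $0$ with $\delta$,
because $G^+$ is H\"older.

So $h$ is continuous, and holomorphic off its zero set. By Rad\'o's
theorem it is holomorphic. It vanishes on $E$, hence identically. By
Lemma \ref{saddle} and invariance, there is an unstable critical point
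$(0,t)$ with $t$ small. There $G^+_v=0$, and so $G^+_u=0$. This
contradicts $\partial G^+\ne0$ on $U^+$.
\end{proof}

\begin{lemma}\label{every}
For every $z\in J$, every component $O$ of $W^u(z)\cap U^+$ contains a
simple critical point.
\end{lemma}

\begin{proof}
Simple unstable critical points exist by Lemma \ref{simple} for $f^{-1}$,
and they persist on nearby plaques. So there is one on $W^u(q)$, where
$q$ is given by Lemma \ref{saddle}. Choose a compact connected set
$\Gamma\subset W^u(q)\cap U^+$ that contains a neighborhood of this point
and a Jordan curve surrounding $q$.

On the leaf $W^u(z)$, both $G^+{\bf 1}_O$ and $G^+(1-{\bf 1}_O)$ are
subharmonic, and the first is not harmonic. Hence $\Delta G^+$ gives
positive mass to $\partial O$. By (H2), some point $b\in\partial O$ has a
dense forward orbit in $J$.

Choose $n$ with $f^n(b)$ very close to $q$. Then $\Gamma$ lifts to a
connected subset of $W^u(f^nb)\cap U^+$ that contains a simple critical
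point and a curve surrounding $f^n(b)$. The domain $f^n(O)$ is unbounded
and accumulates at $f^n(b)$. So it meets the curve, and therefore
contains the whole lift.
\end{proof}

\section{Critical locus near the Julia sets.}\label{charts}

\begin{definition}
A passage is a sequence of points $z_j\in X$ and integers $n_j\to\infty$
such that
$$z_j\to z^-\in J^+\cap U^-,\qquad f^{n_j}(z_j)\to z^+\in J^-\cap U^+ .$$
\end{definition}

Any sequence in $X$ with $H(z_j)\to0$ gives rise to a passage. Replace
$z_j$ by the iterate with $1\le G^-<d$, choose $n_j$ with
$1\le G^+(f^{n_j}z_j)<d$, and take a subsequence.

The charts below are built from crossed mappings of degree one, as in
\cite{HOV2}.

\begin{lemma}\label{chart}
Let $(z_j,n_j)$ be a passage and let $r<1$. After taking a subsequence,
there are holomorphic embeddings
$$\iota^-:\D\to W^s(z^-),\qquad \iota^+:\D\to W^u(z^+),\qquad
\Phi_j:\D^2\to\C^2,$$
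with $\iota^\pm(0)=z^\pm$ and $\Phi_j(0,0)=z_j$, that have the following
properties. Put $g^\pm=G^\pm\circ\iota^\pm$, and let $D^\pm$ be the
component of $0$ in $\{g^\pm>0\}$.
\begin{enumerate}
\item[(a)] $\Phi_j(u,v)\to\iota^-(u)$ and
$f^{n_j}\Phi_j(u,v)\to\iota^+(v)$ locally uniformly.
\item[(b)] $D^\pm$ contains a simple critical point of $g^\pm$.
\item[(c)] There is a compact set $E\subset D^-\times D^+$ such that
$\psi(r\D)\subset\Phi_j(E)$ for all large $j$ and all holomorphic maps
$\psi:\D\to X$ with $\psi(0)=z_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an adapted metric on $J$ and a small $\rho$. A point $z\in X$ at
which both $G^\pm$ are small is close to $J$. Let $B(z)$ be the bidisk of
radius $\rho$ centered at $z$, with sides parallel to the stable and
unstable directions at a nearest point of $J$. Identify it affinely with
$\D^2$.

As a map from $B(z)$ to $B(fz)$, $f$ is $C^1$-close to a diagonal
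hyperbolic linear map. So the relation $f(u,v)=(u',v')$ can be written as
$$u'=A_1(u,v'),\qquad v=A_2(u,v').$$
Here $A_1,A_2:\D^2\to\theta\D$ are holomorphic and $\theta$-Lipschitz in
the maximum norm, with a uniform $\theta<1$.

Consider a chain of $n+1$ such bidisks along an orbit. By the contraction
principle, there is exactly one orbit segment through them with
prescribed initial coordinate $u$ and final coordinate $v$. It depends
holomorphically on $(u,v)$. A change of the datum at one end moves the
point at the other end by $O(\theta^n)$.

Fix a large $N$. For $N\le i\le n_j-N$ we have
$G^\pm(f^iz_j)\le Cd^{-N}$, so we can use the chain $B(f^iz_j)$. Let
$\Phi_j(u,v)$ be the image under $f^{-N}$ of the initial point of the
segment with data $(u,v)$. The map $\Phi_j$ is injective.

Take a subsequence along which the bidisks at each fixed distance from
either end of the chain converge. Then $f^N\Phi_j$ converges to a graph
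over the $u$-disk. This graph consists of the points whose forward orbits
stay in the limit bidisks, so it is a local stable manifold of
$f^N(z^-)$. The other end is symmetric. This defines $\iota^\pm$ and
proves (a).

Any given compact subset of $W^s(z^-)$ lies in $\iota^-(\D)$ when $N$ is
large, and similarly for $\iota^+$. So Lemma \ref{every} gives (b).

For (c), fix $r<r'<1$. By Harnack's inequality, $G^\pm\le C'd^{-N}$ on
$f^i\psi(r'\D)$ for $N\le i\le n_j-N$. Hence the diameter of
$f^i\psi(r\D)$ tends to $0$ uniformly as $N\to\infty$. Otherwise a limit
would be a nonconstant holomorphic disk in $J$. By Cauchy's estimate its
tangent vectors would have bounded orbits, contrary to hyperbolicity.

So for large $N$ we have $\psi=\Phi_j\circ\chi$ on $r\D$, where
$\chi(r\D)\subset(\frac12\D)^2$. By Harnack's inequality again,
$G^-\circ\psi$ and $G^+\circ f^{n_j}\circ\psi$ are at least some
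$2\kappa>0$ on $r\D$. Take for $E$ the component of the origin in
$$\{|u|\le\tfrac12,\ |v|\le\tfrac12,\ g^-(u)\ge\kappa,\
g^+(v)\ge\kappa\}.\qedhere$$
\end{proof}

A compact subset of $D^-\times D^+$ is mapped by $\Phi_j$ into $X$ for
large $j$, and $H\circ\Phi_j\to0$ on it. Define $w_j$ by
$$\Phi_j^*\partial G^-\wedge(f^{n_j}\Phi_j)^*\partial G^+
=w_j\,du\wedge dv .$$
Then $\Phi_j^{-1}(\cC)=\{w_j=0\}$, and
$$w_j\to w_\infty=g^-_u(u)\,g^+_v(v).$$
The zero set of $w_\infty$ is a grid of vertical and horizontal lines.
Below, limits of sets are Hausdorff limits on compact subsets.

\begin{lemma}\label{cross}
Let $u_*$ and $v_*$ be critical points of $g^-$ and $g^+$. In a small
bidisk $\Delta\times\Delta'$ about $(u_*,v_*)$ the following holds.
\begin{enumerate}
\item[(a)] No sequence of closed analytic curves $Z_j\subset\{w_j=0\}$
converges to $\{u_*\}\times\Delta'$ or to $\Delta\times\{v_*\}$.
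\item[(b)] If $u_*$ and $v_*$ are simple, then for large $j$ the gradient
of $w_j$ does not vanish on $\{w_j=0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose constant $(1,0)$-forms $\alpha_0,\beta_0$ on $\C^2$ that do not
vanish on $(\iota^-)'(u_*)$ and $(\iota^+)'(v_*)$, respectively. Let
$A,\alpha$ be the pullbacks of $\partial G^-,\alpha_0$ by $\Phi_j$. Let
$B,\beta$ be the pullbacks of $\partial G^+,\beta_0$ by $f^{n_j}\Phi_j$.
Write $[\cdot,\cdot]$ for the coefficient of $du\wedge dv$ in a wedge
product. The Pl\"ucker identity gives
$$w_j\,[\alpha,\beta]=P_jQ_j-\delta_j,$$
where
$$P_j=[A,\beta],\qquad Q_j=[\alpha,B],\qquad
\delta_j=-[A,\alpha][B,\beta].$$
Up to nonvanishing factors, $[\alpha,\beta]$, $P_j$ and $Q_j$ converge to
$1$, $g^-_u$ and $g^+_v$. Also $\delta_j\to0$.

The function $\delta_j$ has no zeros. Indeed, at $\iota^-(u_*)$ the
nonzero form $\partial G^-$ annihilates the stable direction and
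$\alpha_0$ does not. So $\partial G^-\wedge\alpha_0\ne0$ near that point.
Similarly $\partial G^+\wedge\beta_0\ne0$ near $\iota^+(v_*)$. It follows
that $P_j$ and $Q_j$ have no zeros on $\{w_j=0\}$.

Suppose that $Z_j\to\{u_*\}\times\Delta'$. The function $1/Q_j$ is
holomorphic on $Z_j$. It is uniformly bounded over a small circle about
$v_*$, and it tends to infinity at points converging to $(u_*,v_*)$. This
contradicts the maximum principle. The other case of (a) is symmetric.

In case (b), $(P_j,Q_j)$ converges to a coordinate system. At a singular
zero of $w_j$, Harnack's inequality for $-\log|\delta_j|$ gives
$$|P_j|+|Q_j|\le C\|\nabla\delta_j\|\le
C'|\delta_j|\log(1/|\delta_j|).$$
For large $j$ this is incompatible with $P_jQ_j=\delta_j\ne0$.
\end{proof}

We also need a standard fact about analytic sets.

\begin{lemma}\label{limit}
Suppose that analytic sets $Z_j$ of pure dimension $m$ converge to a
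subset $Z_\infty$ of an analytic set $\Sigma$ of dimension at most $m$.
Then $Z_\infty$ is a union of $m$-dimensional irreducible components of
$\Sigma$.
\end{lemma}

\begin{proof}
About a point of $Z_\infty$ choose an arbitrarily small polydisk
$\Delta^m\times\Delta'$ such that $\Sigma$ misses
$\overline{\Delta^m}\times\partial\Delta'$. For large $j$ the projection
of $Z_j$ to $\Delta^m$ is proper, hence onto. So $Z_\infty$ also projects
onto $\Delta^m$. Thus $Z_\infty$ meets the $m$-dimensional regular part
of $\Sigma$ in a set that is open and closed there, and this set is dense
in $Z_\infty$.
\end{proof}

\begin{lemma}\label{grid}
Let $Z_j$ be unions of irreducible components of $\{w_j=0\}$. If they
converge to a nonempty subset of $D^-\times D^+$, then this subset is the
whole grid $\{w_\infty=0\}$.
\end{lemma}

\begin{proof}
By Lemma \ref{limit}, the limit is a union of lines of the grid. By Lemma
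\ref{cross}(a), together with any line it contains all the lines that
cross it. By Lemma \ref{chart}(b), there are lines in both directions.
\end{proof}

\section{Proof of the topological model.}\label{final}

\begin{lemma}\label{connected}
The set $X_\epsilon$ is connected for every $\epsilon>0$. In particular
$X$ is connected.
\end{lemma}

\begin{proof}
Put $X'=U^+\cap\{H<\epsilon\}$. For $z\in X'$ let $L$ be the leaf of
$\cF^+$ through $z$, and let $D_z$ be the component of $z$ in $L\cap X'$.
Recall that $G^+$ is constant on $L$.

For large $n$, the leaf through $f^n(z)$ contains a graph over
$|y|\le|x_n|/2$, with $x\sim x_n$, that passes through $f^n(z)$. On its
boundary $G^-\ge1$. Its preimage under $f^n$ is a compact disk in $L$
with $G^-\ge d^n$ on the boundary. So $D_z$ is relatively compact in $L$.
By the maximum principle it is a disk.

On $\partial D_z$ the function $G^-$ equals a constant larger than its
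values inside. Hence $G^-$ is not harmonic in $D_z$, and $D_z$ meets
$J^-$. Moreover, $D_z\cap K^-$ is compact, and each component of
$D_z\cap U^-$ reaches $\partial D_z$ by the maximum principle. So
$D_z\cap U^-$ is connected.

Assign to $z\in X'$ the component of $X_\epsilon$ that contains
$D_z\cap U^-$. This assignment is locally constant, because a path in
$D_z$ lifts to nearby leaves. It is constant on each $D_z$. By Lemma
\ref{saddle} it is constant on $J^-\cap U^+$, which meets every $D_z$.
Thus it is constant.
\end{proof}

\begin{lemma}\label{reach}
On each irreducible component $Z$ of $\cC_\epsilon$ we have $\inf H=0$.
\end{lemma}

\begin{proof}
The union of the curves $f^n(Z)$ is closed in $X_\epsilon$, and $H$ is
proper on $X/f$. So a positive infimum would be attained on $Z$. The
functions $\log G^\pm$ are superharmonic on $Z$, strictly so where
$G^\pm|_Z$ is not critical. By the minimum principle both $G^\pm$ would
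be constant on $Z$. Then $Z$ would be a compact curve in $\C^2$, which is
impossible.
\end{proof}

\begin{lemma}\label{irred}
For every $\epsilon>0$ the curve $\cC_\epsilon$ is nonempty and
irreducible. The curve $\cC$ is irreducible, and
$\partial G^+\wedge\partial G^-$ vanishes along it to first order.
\end{lemma}

\begin{proof}
We use the Lempert function
$$\ell(z,z')=\inf\{|\zeta|:\ \psi:\D\to X\text{ holomorphic},\
\psi(0)=z,\ \psi(\zeta)=z'\}.$$
On any domain the Lempert function is less than $1$ and upper
semicontinuous, and holomorphic maps do not increase it \cite{JP}. In
particular $\ell$ is invariant under $f$. For $Z\subset X$ put
$$A_r(Z)=\{z\in X:\ \ell(z,z')<r\text{ for some }z'\in Z\}.$$
This set is open and contains $Z$.

We claim that $X_{\epsilon'}\subset A_r(\cC_\epsilon)$ for some $r<1$ and
$\epsilon'>0$. Otherwise there is a passage with
$z_j\notin A_{1-1/j}(\cC_\epsilon)$. Apply Lemma \ref{chart}, and let
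$u_*\in D^-$ be a critical point. By Hurwitz's theorem, $w_j$ has zeros
converging to $(u_*,0)$. For large $j$ their images lie in
$\cC_\epsilon$. Choose a relatively compact subdomain of $D^-\times D^+$
containing $(0,0)$ and $(u_*,0)$. Its Lempert function shows that
$z_j\in A_r(\cC_\epsilon)$ for a fixed $r<1$, a contradiction. This
proves the claim, and also that $\cC_\epsilon\neq\emptyset$.

Suppose that $\cC_\epsilon=Z\cup Z'$, where $Z$ and $Z'$ are nonempty
unions of irreducible components, with none in common. The connected set
$X_{\epsilon'/j}$ is covered by the open sets $A_r(Z)$ and $A_r(Z')$. It
meets both, by Lemma \ref{reach}. So it contains a point
$z_j\in A_r(Z)\cap A_r(Z')$.

Turn this sequence into a passage, applying to $Z$ and $Z'$ the same
iterate of $f$ as to $z_j$. Let $Z_j$ and $Z_j'$ be the preimages of the
two resulting curves under $\Phi_j$. By Lemma \ref{chart}(c), both meet a
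fixed compact subset of $D^-\times D^+$. By Lemma \ref{grid}, along a
subsequence both converge to the whole grid.

Take a simple critical point $u_*\in D^-$ and a noncritical point
$v_0\in D^+$. Then $\partial_uw_\infty(u_*,v_0)\ne0$. So near $(u_*,v_0)$
the set $\{w_j=0\}$ is a single smooth disk for large $j$. This disk
belongs to both $Z_j$ and $Z_j'$, a contradiction.

Finally, $\cC$ is the increasing union of the irreducible curves
$\cC_\epsilon$, and $w_j$ vanishes to first order on a disk as above.
\end{proof}

The last ingredient is topological. It is an equivariant version of a
simple case of the classification of open surfaces \cite{R}.

\begin{lemma}\label{top}
Let $M\to Y$ be a $\Z$-covering of a connected orientable surface.
Suppose that $Y$ has nonempty open subsets $N_1\supset N_2\supset\cdots$
such that
\begin{enumerate}
\item each $Y\setminus N_n$ is compact, and each compact set misses some
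$N_n$;
\item the preimage of each $N_n$ in $M$ is connected.
\end{enumerate}
Any two such coverings are equivariantly homeomorphic. The homeomorphism
can be chosen to match any $k$ given fibers with any $k$ given fibers.
\end{lemma}

\begin{proof}
The surface $Y$ has one end. So it is exhausted by compact connected
subsurfaces $Y_i$, each with one boundary circle. The monodromy
$\theta:H_1(Y)\to\Z$ vanishes on these circles, and it is onto on the
homology of each $N_n$. After taking a subsequence, $\theta$ is onto on
the homology of $Y_1$ and of each $Y_{i+1}\setminus\operatorname{int}Y_i$.

Thus $\theta$ defines a primitive cohomology class on the closed surface
obtained by capping each of these pieces. In particular each piece has
positive genus. The mapping class group acts transitively on primitive
classes, since it maps onto $\mathrm{Sp}(2g,\Z)$ \cite[Ch.~6]{FM}. Hence
each piece is a finite chain of tori with holes, with $\theta=(1,0)$ in a
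standard basis of each torus.

It follows that $(Y,\theta)$ is homeomorphic to a one-sided infinite
chain of such tori. A homeomorphism that respects $\theta$ lifts to an
equivariant homeomorphism of the coverings. The $k$ marked points of $Y$
can be moved to any position by an isotopy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Consider the covering of the surface $Y$ from Section \ref{infinity}, and
put $N_n=\{H<1/n\}$. The first condition of Lemma \ref{top} follows from
Lemma \ref{compact}. The preimage of $N_n$ is the normalization of
$\cC_{1/n}$, which is connected by Lemma \ref{irred}. The same lemma
shows that $Y$ is connected.

Now fill in the punctures of $M_k$ and divide by the shift. Let $N_n$ be
the image of the parts of the spheres that lie inside the disks
$D_\alpha$ and $D'_\alpha$ with $|\alpha|=n$. The first condition is
clear.

For the second, let $|\alpha|=|\gamma|=n$ and $j'-j>2n$. There is a word
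of length $j'-j-1$ that begins with $\alpha$ and ends with $\bar\gamma$.
The corresponding gluing joins the part of $S_j$ inside $D_\alpha$ to the
part of $S_{j'}$ inside $D'_\gamma$. Each of these parts is connected, so
the preimage of $N_n$ is connected.

Apply Lemma \ref{top} and remove the $k$ marked fibers.
\end{proof}

\section{Smoothness in the horseshoe locus.}\label{smooth}

In this section $d=2$ and $\lambda=(a,c)\in\cH_0$. Here $K^\pm=J^\pm$.
Locally in $\lambda$, the points of $J$ and their local stable and
unstable manifolds move holomorphically.

\begin{lemma}\label{base}
For $a=1$ and large $|c|$, all stable and unstable critical points are
simple.
\end{lemma}

\begin{proof}
The involution $(x,y)\mapsto(y,x)$ conjugates $f$ to $f^{-1}$, so it
suffices to treat unstable critical points. By Lemma \ref{decay} we may
assume that the point lies in $\{|x|\le1\}$.

Put $R_0=2|c|^{1/2}$. The map $f$ is a horseshoe in the bidisk of radius
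$R_0$, and $K^-\cap\{|x|<R_0\}$ is a union of graphs $y=\gamma(x)$ with
$|\gamma|<R_0$ \cite[Ch.~7]{MNTU}. On $|x|\le2$ we therefore have
$\gamma'=O(1)$ and $\gamma''=O(|c|^{-1/2})$. By (\ref{bottcher}), on this
disk
$$(c-\gamma(0))\log\phi_+\big(f(x,\gamma(x))\big)
=\mathrm{const}+x^2-\gamma(x)+O(1/|c|).$$
So the second derivative of the left side is $2+o(1)$ on $|x|\le1$.
\end{proof}

A {\it stable family} is a holomorphic map $\iota(\lambda,u)$ that
parametrizes a disk in $f_\lambda^{-n}(W^s_{loc}(q(\lambda)))$, where
$q(\lambda)$ is the continuation of a point of $J$. Put
$g=G^-_\lambda\circ\iota$ and
$$\Deg(\iota)=\{(\lambda,u):\ g>0,\ g_u=g_{uu}=0\}.$$
This is an analytic subset of $\{g>0\}$ with discrete fibers over
$\cH_0$. We use the same notation for unstable families.

\begin{lemma}\label{deg}
For every stable or unstable family, $\dim\Deg(\iota)\le1$.
\end{lemma}

\begin{proof}
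We treat stable families. Let $\Lambda$ be the set of parameters over
which some $\Deg(\iota)$ has a point of local dimension two. It is open,
since the fibers are discrete. We show that it is closed.

Let $\lambda_j\in\Lambda$ converge to $\lambda_0\in\cH_0$. Move the
corresponding critical points by the dynamics into $\{1\le G^-\le2\}$,
and assume that they converge. Along a subsequence they lie in stable
families $\iota_j$ that are defined on a fixed neighborhood of
$\lambda_0$ and converge to a stable family $\iota$.

Choose a small disk $\Delta$ about the limit critical point and a ball
$\Lambda_0$ about $\lambda_0$ such that $g>0$ on
$\overline\Lambda_0\times\overline\Delta$ and $g_u\ne0$ on
$\overline\Lambda_0\times\partial\Delta$. For large $j$, the discriminant
of the critical points of $\iota_j$ in $\Delta$ is a holomorphic function
on $\Lambda_0$. It vanishes on an open set, hence identically. So does
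the discriminant for $\iota$, and $\lambda_0\in\Lambda$.

Since $\cH_0$ is connected, Lemma \ref{base} shows that $\Lambda$ is
empty.
\end{proof}

We need Section \ref{charts} with parameters. Suppose that
$\lambda_j\to\lambda_0\in\cH_0$ and $H_{\lambda_j}(z_j)\to0$. Normalize
the sequence as a passage, and center the bidisks on the
$f_{\lambda_j}$-orbit of $z_j$. The contraction argument in Lemma
\ref{chart} works in these bidisks for all $\lambda$ in a fixed
neighborhood of $\lambda_0$. It gives holomorphic maps
$\Phi_j(\lambda,u,v)$ with $\Phi_j(\lambda_j,0,0)=z_j$. They satisfy (a)
for a stable family $\iota^-(\lambda,u)$ and an unstable family
$\iota^+(\lambda,v)$, and (b) holds at $\lambda_0$.

The functions in the proof of Lemma \ref{cross} are now holomorphic in
$\lambda$ too. So part (b) of that lemma holds locally uniformly in
$\lambda$. Part (a) holds for curves in $(\lambda,u,v)$-space on which
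$\lambda\to\lambda_0$.

\begin{proof}[Proof of Theorem \ref{B}]
Write $\partial G^+\wedge\partial G^-=w\,dx\wedge dy$ and put
$$\cS=\{(\lambda,z):\ \lambda\in\cH_0,\ z\in X_\lambda,\
w=w_x=w_y=0\}.$$
By Lemma \ref{irred}, the fiber of $\cS$ over $\lambda$ is the singular
set of $\cC_\lambda$, which is discrete. So $\dim\cS\le2$. Let $\cS'$ be
the union of the two-dimensional components of $\cS$. It is invariant
under the dynamics. It suffices to show that $\cS'$ is empty, for then
the projection of $\cS$ lies in a countable union of curves.

The projection of $\cS'$ to $\cH_0$ is open. It is not all of $\cH_0$,
because $\cC$ is smooth for fixed $|c|>2$ and small $a$ by the main
theorem of \cite{F}. We show that it is closed.

Let $(\lambda_j,z_j)\in\cS'$ and $\lambda_j\to\lambda_0\in\cH_0$. By
Lemma \ref{decay} we may assume that $z_j\in T$. Since $d=2$, Lemma
\ref{inf} shows that there are no singular points in $T$ near infinity.
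So the $z_j$ are bounded. If $H_{\lambda_j}(z_j)$ does not tend to $0$,
then a subsequence converges to a point of $\cS'$ over $\lambda_0$. It
remains to exclude the case $H_{\lambda_j}(z_j)\to0$.

In that case pull $\cS'$ back by $(\lambda,\Phi_j)$. We get analytic sets
$S_j$ of pure dimension two that contain $(\lambda_j,0,0)$. Let
$S_\infty$ be a limit of these sets in $\{g^->0,\ g^+>0\}$. On
$S_\infty$, the function $w_\infty=g^-_ug^+_v$ vanishes together with its
derivatives in $u$ and $v$. Crossings of two simple lines are excluded by
Lemma \ref{cross}(b). Hence $S_\infty$ lies in
$$\Sigma=\{(\lambda,u)\in\Deg(\iota^-)\}\cup
\{(\lambda,v)\in\Deg(\iota^+)\}.$$
By Lemma \ref{deg}, $\dim\Sigma\le2$. By Lemma \ref{limit}, $S_\infty$
contains a two-dimensional component of $\Sigma$ through
$(\lambda_0,0,0)$. By symmetry we may assume that this component lies in
the first of the two sets. It is then locally the product of a curve and
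a $v$-disk, so it contains $\{(\lambda_0,0)\}\times D^+$.

Let $v_*\in D^+$ be a simple critical point. Near $(\lambda_0,0,v_*)$ the
set $\Sigma$ is the product of $\Deg(\iota^-)$ and a disk $\Delta'$.
Choose an affine function $l(\lambda,u)$ with an isolated zero on
$\Deg(\iota^-)$ at $(\lambda_0,0)$. As in Lemma \ref{limit}, in a small
polydisk the map $(l,v)$ is proper and onto on $S_j$ for large $j$. So
the sets $S_j\cap\{l=0\}$ are curves in $\{w_j=0\}$ that converge to
$\{(\lambda_0,0)\}\times\Delta'$. This contradicts Lemma \ref{cross}(a).
\end{proof}

\section{Singular critical loci.}\label{singular}

Put $\delta=4^{-m}$ and
\begin{equation}\label{param}
a=A\delta,\qquad c=-2+\Big(\frac{3S}2+\frac A8\Big)\delta ,
\end{equation}
where $A$ and $S$ are bounded. All limits in this section are as
$m\to\infty$. The entire function $\psi(t)=2\cosh\sqrt t$ satisfies
$$\psi(4t)=\psi(t)^2-2,\qquad \psi(t)=2+t+O(t^2).$$
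Also, $\psi(t)\in[-2,2]$ if and only if $t\in(-\infty,0]$.

\subsection{Horseshoes near $(0,-2)$.}

\begin{lemma}\label{excursion}
Suppose that $x_0$ and $\zeta=(x_1-c)/\delta=(x_0^2-ax_{-1})/\delta$ are
bounded, and put
$$t=-16\,(\zeta+S+Ax_0/4).$$
Then for each fixed $j\in\Z$ we have, uniformly,
$$x_{m+3+j}=\psi(4^jt)+o(1).$$
Moreover, there is $j_0$ such that
$|x_n-2|\le C(4^{n-m}+\delta)$ for $2\le n\le m-j_0$.
\end{lemma}

\begin{proof}
Put $\gamma=c+2$. The fixed point of $f$ near $(2,2)$ has both
coordinates equal to $\beta=2+(2a-\gamma)/3+O(\delta^2)$. Direct
computation gives
\begin{align*}
x_2&=2-3\gamma-4\delta\zeta-ax_0+O(\delta^2),\\
x_3&=2-11\gamma-16\delta\zeta-4ax_0+2a+O(\delta^2)
=\beta+\delta t+O(\delta^2).
\end{align*}
The numbers $e_n=x_{n+3}-\beta$ satisfy
$$e_{n+1}=4e_n+e_n^2+O\big(\delta(|e_n|+|e_{n-1}|)\big).$$
By induction, for $0\le n\le m-j_0$ with $j_0$ large,
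$$4^{m-n}e_n=t+O(4^{n-m})+O(m\delta).$$
This gives the last claim. It also shows that, along a subsequence on
which $t$ converges, any limit $(y_j)$ of $(x_{m+3+j})$ is an orbit of
$x^2-2$ with $4^{-j}(y_j-2)\to t$ as $j\to-\infty$. Hence
$y_j=\psi(4^jt)$.
\end{proof}

\begin{lemma}\label{horse}
Let $(A,S)$ range over a compact subset of
$$\mathcal G=\{A\ne0,\ S\pm\sqrt2A\notin[0,\infty)\}.$$
For large $m$ the parameters (\ref{param}) belong to $\cH_0$.
\end{lemma}

\begin{proof}
The open set $\mathcal G$ is connected. So we may assume that the compact
set is connected and contains $(1,-100)$, which gives a parameter in HOV.
By structural stability, it suffices to prove that the set $K$ of bounded
orbits is hyperbolic for all these parameters.

On $K$ we have $|x_n|\le2+o(1)$. We claim that $|x_n|^2\ge\kappa\delta$
on $K$, for some $\kappa>0$. Otherwise there are bounded orbits with
$x_0^2=o(\delta)$. Along a subsequence $x_{-1}\to\pm\sqrt2$, so the number
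$t$ of Lemma \ref{excursion} tends to
$-16(S\mp\sqrt2A)\notin(-\infty,0]$. For this limit value
$\psi(4^jt)\to\infty$ as $j\to\infty$, a contradiction.

On $K$ we have $|x_{n+1}^2-4|\le|x_n|^2|x_n^2-4|+C\delta$. Put
$B_n=|x_n^2-4|+C\delta$. Considering the cases $|x_n|\ge1$ and
$|x_n|\le1$ separately, we get
$$B_{n+1}\le2|x_n|^2B_n\qquad\text{if }|x_n|^2\ge C\delta .$$
At the remaining times $B_{n+1}\le C'|x_n|^2B_n$, by the claim. The gaps
between these remaining times tend to infinity with $m$, since $x^2-2$
maps $0\mapsto-2\mapsto2\mapsto2$. Therefore, for large $m$,
$$\prod_{n=0}^{l-1}|2x_n|^2\ge C_m^{-1}(3/2)^l\qquad\text{for all }l .$$

Two consecutive terms of an orbit in $K$ cannot both be small, so
$|x_nx_{n-1}|\ge\kappa'\sqrt\delta$. If $|\xi_n|\ge|x_{n-1}\xi_{n-1}|$,
then (\ref{lin}) gives $\xi_{n+1}=2x_n\xi_n(1+O(\sqrt\delta))$. So this
cone field is strictly invariant, and the vectors in it grow
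exponentially at a uniform rate. Since $|a|<1$, the set $K$ is
hyperbolic.
\end{proof}

\subsection{Construction of a double point.}

\begin{proof}[Proof of Theorem \ref{C}]
Take $A=i$ and $S\to S_*=\pi^2/64$. By Lemma \ref{horse}, these
parameters lie in $\cH_0$. Put $N=m+3$ and choose $b$ with $b^3=a$.

{\it Step 1: the orbits.} By Lemma \ref{excursion}, $x_N$ converges, as a
holomorphic function of $(\zeta,x_0,S)$, to
$2\cos\big(4\sqrt{\zeta+S+ix_0/4}\big)$. The limit has a simple zero in
$S$ at $(0,0,S_*)$. Choose $S_m\to S_*$ so that $x_N$ vanishes at
$(0,0,S_m)$. Rescale by
$$x_0=b^2\sx,\qquad x_{-1}=b\,\sy,\qquad S=S_m+ib\,\sS ,$$
where $(\sx,\sy,\sS)$ lies in a small fixed neighborhood $\mathcal N$ of
$(-\frac12,-\frac12,-\frac34)$. Then $\zeta=ib(\sx^2-\sy)$, and so
\begin{equation}\label{xN}
x_N/b\to\kappa_0\,(\sx^2-\sy+\sS),\qquad \kappa_0\neq0,
\end{equation}
uniformly on $\mathcal N$.

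We have $x_{-2}\sim-2/a$. Hence the orbit escapes backwards, with
$|x_n|\ge1/\delta$ for $n\le-2$. By Lemma \ref{excursion}, $|x_n|\ge1$
for $1\le n\le N-1$, and $x_{N-1}\to\sqrt2$.

Consider the slab $\{|x_N|^2\le\delta\}\subset\mathcal N$, and apply
Lemma \ref{excursion} again, starting at time $N$. The new value of
$\zeta$ has imaginary part at most $1-\sqrt2+o(1)$, so the new value of
$t$ stays away from the real axis. Hence in the slab the orbit also
escapes forwards, and $|x_n|$ is bounded below by a positive constant for
$n>N$.

{\it Step 2: the equation of $\cC$ in the slab.} The solutions of
(\ref{lin}) that tend to $0$ in the past and in the future are given by
the convergent continued fractions
$$\frac{\xi_n}{\xi_{n+1}}=\frac1{2x_n-a\xi_{n-1}/\xi_n}\quad(n\le-1),
\qquad
\frac{\xi_n}{\xi_{n-1}}=\frac a{2x_n-\xi_{n+1}/\xi_n}\quad(n>N).$$
They are characterized by $\xi_{-1}=\mu^-\xi_0$ and
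$\xi_{N+1}=\mu^+\xi_N$, where $\mu^\pm$ are holomorphic and
$$1/\mu^-=2x_{-1}+O(\delta^2),\qquad \mu^+=O(\delta).$$

Let $L$ be the tridiagonal matrix with diagonal $2x_1,\dots,2x_{N-1}$,
superdiagonal $-1$ and subdiagonal $-a$. By diagonal dominance,
$|\det L|\ge1$ and the entries $g_{kl}$ of $L^{-1}$ are bounded by $2$.
The corner entries are $g_{1,N-1}=1/\det L$ and
$g_{N-1,1}=a^{N-2}/\det L$.

Solve equations (\ref{lin}) with $1\le n\le N-1$ for
$\xi_1,\dots,\xi_{N-1}$. The equations with $n=0$ and $n=N$ become
$$F\xi_0=\xi_N/\det L,\qquad W\xi_N=a^N\xi_0/\det L,$$
where
$$F=2x_0-a\mu^--ag_{11},\qquad W=2x_N-\mu^+-ag_{N-1,N-1}.$$
By Lemma \ref{decay}, $\cC$ is given in the slab by
$FW=a^N/(\det L)^2$.

The function $\widetilde F=F/b^2$ is defined on all of $\mathcal N$. By
(\ref{xN}), we can use $(\sx,\sy,x_N/b)$ as coordinates on $\mathcal N$.
Since $W=2x_N+O(\delta)$, Rouch\'e's theorem shows that the zero set of
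$W$ in the slab is a graph $x_N=e(\sx,\sy)=O(\delta)$. By the maximum
principle, $W/(x_N-e)$ has modulus between $1$ and $3$. Put
$\widetilde W=(x_N-e)/(\kappa_0b)$, which is defined on all of
$\mathcal N$. The equation of $\cC$ becomes
\begin{equation}\label{eqn}
\widetilde F\,\widetilde W=\tau,\qquad
\widetilde F\to2\sx-\frac1{2\sy},\qquad
\widetilde W\to\sx^2-\sy+\sS .
\end{equation}
Here $\tau$ is holomorphic and nowhere zero in the slab, and
$\tau=O(\delta^{N-1})$. The slab contains the $\delta$-neighborhood of
$\{\widetilde W=0\}$ in $\mathcal N$.

{\it Step 3: the double point.} Use $(\widetilde F,\sx,\sS)$ as
coordinates. In them,
$$\widetilde W\to\sS+\sx^2-\frac1{4\sx-2\widetilde F}.$$
At $(0,-\frac12,-\frac34)$ the limit and its $\sx$-derivative vanish. Its
derivatives in $\sS$ and $\widetilde F$ are $1$ and $-\frac12$, and its
second derivative in $\sx$ is $6$. By the implicit function theorem,
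there are points $(0,\sx_m,\sS_m)\to(0,-\frac12,-\frac34)$ at which
$\widetilde W=\partial_\sx\widetilde W=0$.

Let $\varrho^4$ be the value of $\tau$ at this point, and rescale once
more:
$$\widetilde F=\varrho^2F',\qquad \sx=\sx_m+\varrho\,\sx',\qquad
\sS=\sS_m+\varrho^2\sS'.$$
By Harnack's inequality,
$\|\nabla\log\tau\|\le C\delta^{-1}\log(1/|\varrho|)$ within distance
$\delta/2$ of the point. Since $|\varrho|\le\delta^2$ for large $m$, it
follows that $\tau/\varrho^4\to1$ on bounded sets of the new variables.
So equation (\ref{eqn}), divided by $\varrho^4$, converges locally
uniformly to
$$\mathcal E:=F'\big(\sS'-\tfrac12F'+3\sx'^2\big)-1=0 .$$

The system $\mathcal E=\mathcal E_{F'}=\mathcal E_{\sx'}=0$ has the
solution $F'=\sS'=\sqrt2$, $\sx'=0$. There $\mathcal E_{\sS'}=\sqrt2$,
and the Hessian in $(F',\sx')$ is $\operatorname{diag}(-1,6\sqrt2)$. So
the solution is nondegenerate and persists for large $m$. The variable
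$\sS'$ determines the parameter $c$, and $(F',\sx')$ are coordinates on
the dynamical plane. For this value of $c$, the curve $\cC$ has an
ordinary double point. Since $S\to\pi^2/64$, formula (\ref{param}) gives
the stated asymptotics.
\end{proof}

\section{List of notations.}

\begin{center}
\begin{tabular}{|l|l|p{8.3cm}|}\hline
{\bf Notation} & {\bf Section} & {\bf Meaning}\\ \hline
$U^\pm$, $J^\pm$, $J$ & \ref{intro} & escaping sets and Julia sets\\ \hline
$G^\pm$, $\cF^\pm$ & \ref{intro} & Green's functions and their foliations\\ \hline
$\cC$, $\widetilde\cC$ & \ref{intro}, \ref{infinity} & critical locus and its normalization\\ \hline
$M_k$ & \ref{model} & model with $k$ punctures on each sphere\\ \hline
$\cH_0$ & \ref{model} & horseshoe component containing HOV\\ \hline
$X$, $H$ & 3 & $U^+\cap U^-$ and $G^+G^-$\\ \hline
$X_\epsilon$, $\cC_\epsilon$ & 3 & parts of $X$ and $\cC$ where $H<\epsilon$\\ \hline
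$T$ & \ref{prelim} & the tube $|p'(x)|\le1+|a|$\\ \hline
$\Phi_j$, $\iota^\pm$ & \ref{charts} & charts along a passage and their limits\\ \hline
$g^\pm$, $D^\pm$ & \ref{charts} & $G^\pm\circ\iota^\pm$ and the component of $0$ in $\{g^\pm>0\}$\\ \hline
$w_j$ & \ref{charts} & equation of $\cC$ in the chart $\Phi_j$\\ \hline
\end{tabular}
\end{center}

\end{document}
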